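# A short elementary proof of the error bound for divide-and-conquer factor estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cen, Yan and Cho proved an error bound for a divide-and-conquer estimator of the loading space in an elliptical factor model with anomalies and no moment assumptions. We give a short, self-contained proof. It uses no matrix concentration inequality, no bounded-differences inequality and no eigengap for the mean projector. Instead, a reflection shows that each signal direction is an approximate eigenvector of the sum of the block projectors. The proof also gives a stronger bound, whose sampling term has the minimax order for weak factors and fixed block size.

## 1. The theorem and what was known

Write $\|\cdot\|$ for the Euclidean or operator norm, and $\lambda_j(\cdot)$ for the $j$th largest eigenvalue. For matrices $U,V$ of full column rank, $d(U,V)$ is the Frobenius distance between the orthogonal projectors onto their column spaces.

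**The model of [1].** Fix $r\ge1$ and $\delta>0$. The clean observations in $\mathbb R^p$ are
$$x_t^0=\zeta_t\,[A,\ A_\epsilon]\,u_t/\|u_t\|,\qquad t=1,\dots,T.$$
The $u_t$ are i.i.d. $\mathcal N(0,I_{r+p})$. The radii $\zeta_t\in(0,\infty)$ are i.i.d. and independent of the $u_t$. The loading matrix $A\in\mathbb R^{p\times r}$ and the matrix $\Sigma_\epsilon=A_\epsilon A_\epsilon^\top$ satisfy, for large $p$ and fixed positive constants,
$$A^\top A\succeq c_\lambda p^\delta I_r,\qquad c_\epsilon I_p\preceq\Sigma_\epsilon\preceq C_\epsilon I_p .$$
We observe $x_t=x_t^0$ outside a set $\mathcal T$ of at most $k$ indices, and arbitrary vectors on $\mathcal T$. The set $\mathcal T$ is independent of the clean data. (Our $k$ is $\overline{\mathcal T}$ in [1].)

**The estimator.** Let $r\le b\le\min(T,p)$ and $m=\lfloor T/b\rfloor$. Split the first $mb$ observations into $m$ consecutive blocks of size $b$. Let $\widehat P_i$ be the orthogonal projector onto $b$ leading left singular vectors of block $i$. If the block has rank $b$, this is the projector onto its span. The estimator $\widehat A\in\mathbb R^{p\times r}$ consists of $r$ leading orthonormal eigenvectors of
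$$\widehat S=\widehat P_1+\dots+\widehat P_m.$$
Ties may be broken arbitrarily.

**Theorem A** (Cen, Yan and Cho [1, Theorem 1]). *Suppose $b=o(p^{\min(\delta,1)})$, and put $q=p^{\max(1-\delta,0)}$. There is a constant $C$ such that, for all large $p$ and every $\alpha\in(0,1)$, with probability at least $1-\alpha$,*
$$d(\widehat A,A)\le C\left[q\min\left\{\sqrt{\frac{b\log(4/\alpha)}{m}},\sqrt{\frac{\log(4p/\alpha)}{m}}\right\}+\frac{qk}{m}+p^{-\delta}\right].$$
*In particular, $d(\widehat A,A)=O_P(q/\sqrt m+qk/m+p^{-\delta})$ for fixed $b$.*

The only earlier proof I know is the original one, which follows the scheme of Fan, Wang, Wang and Zhu [2]. It has three parts.

1. It diagonalizes the mean of a clean block projector and bounds all its eigenvalues to obtain an eigengap.
2. It proves that the average of the clean projectors concentrates around that mean in operator norm. This is done once for each entry of the minimum: by Tropp's matrix Azuma inequality, and by a variance computation with McDiarmid's inequality.
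3. It applies the Yu–Wang–Samworth form of the Davis–Kahan theorem twice.

In related work, the mean projector onto a Gaussian span is analysed in [3]. A logarithmic factor for averages of projectors is removed in [4] by intrinsic-dimension matrix concentration. We use none of these results.

## 2. What is new

The new proof never compares $\widehat S$ with its expectation. To locate a leading eigenspace, it is enough to exhibit $r$ approximate eigenvectors and to bound the $(r+1)$st eigenvalue crudely.

The approximate eigenvectors come from symmetry. Let $S$ be the sum of the clean projectors and $v$ a unit eigenvector of the scatter matrix. Write $Sv=av+h$ with $h\perp v$. Reflecting individual blocks shows that $h$ is a sum of vectors with random signs. The projector identity $\|Pv\|^2=v^\top Pv$ then shows that $\|h\|$ is of order at most $\sqrt a$.

This argument proves the following explicit statement.

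**Theorem 1.** *Let $y_1,\dots,y_T$ be i.i.d. $\mathcal N(0,\Sigma)$, where*
$$\Sigma=AA^\top+\Psi,\qquad A^\top A\succeq LI_r,\qquad \kappa^{-1}I_p\preceq\Psi\preceq I_p,$$
*with $L>0$ and $\kappa\ge1$. Suppose that, almost surely, $x_t$ is a nonzero multiple of $y_t$ for all but at most $k$ indices $t$. Assume $r\le b\le T$ and*
$$\frac bp+\frac rL\le\frac1{1024\,\kappa},\tag{1}$$
*and define*
$$N=m\Big(1+\frac{rp}{bL}\Big)^{-1}.$$
*Then for every $s>0$, with probability at least $1-4re^{-s}$,*
$$d(\widehat A,A)\le\sqrt{2r}\left(32\sqrt{\frac{\kappa s}{N}}+\frac{32k}{N}+\frac1L\right).$$

The multipliers, the exceptional indices and the anomalies may all depend on the whole sample.

**Corollary 2.** *In the model of Section 1, put $\rho=1/m+p^{1-\delta}/T$. There are constants $c,C>0$, depending only on $r,c_\lambda,c_\epsilon,C_\epsilon$, such that for all large $p$, all $r\le b\le\min(T,cp)$ and all $\alpha\in(0,1)$, with probability at least $1-\alpha$,*
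$$d(\widehat A,A)\le C\Big(\sqrt{\rho\log(4/\alpha)}+\rho k+p^{-\delta}\Big).$$
*This implies Theorem A.*

Thus the factor $\sqrt{\min(b,\log p)}$ in Theorem A disappears, and larger blocks are allowed. For $\delta<1$ and fixed $b$, the sampling term improves from $p^{1-\delta}/\sqrt T$ to $\sqrt{p^{1-\delta}/T}$.

That order is optimal. For Gaussian data with $\Sigma_\epsilon=I_p$ and spikes of order $p^\delta$, every estimator has worst-case risk $\mathbb E\,d^2\gtrsim\min(1,p^{1-\delta}/T)$. This is the non-sparse case of Cai, Ma and Wu [5, Theorem 3], and it is quoted only for comparison.

**Credit.** The reduction to Gaussian data and the counting of contaminated blocks are from [1]. The test vector in Step 2 is a normalized form of the one in [1, Lemma 4]. That lemma also makes, in expectation, a comparison with a uniformly random projector like the one in Step 3. Reflections are used in [1, 2] to diagonalize the mean projector. Here we apply them to the sample, in the spirit of Efron's treatment of self-normalized sums [6]. The net argument and the residual bound for an approximate eigenvector are classical, and both are written out below.

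## 3. Proof of Theorem 1

Use an orthonormal basis $e_1,\dots,e_p$ in which $\Sigma=\operatorname{diag}(\mu_1,\dots,\mu_p)$ with decreasing entries. By the min–max principle, $\mu_r\ge L$ and $\mu_{r+1}\le1$.

Write the $i$th block of the $y_t$ as $\Sigma^{1/2}G_i$, where the $G_i$ are independent standard Gaussian $p\times b$ matrices. These have rank $b$ almost surely. Let $P_i$ project onto the column space of $\Sigma^{1/2}G_i$, and put $S=\sum_iP_i$.

Rescaling vectors does not change their span, so $\widehat P_i=P_i$ for all but at most $k$ blocks. Two orthogonal projectors differ by at most $1$ in norm. Hence
$$\|\widehat S-S\|\le k.\tag{2}$$

For $j\le r$, split the $j$th column of $S$ into its diagonal and off-diagonal parts:
$$Se_j=a_je_j+h_j,\qquad h_j\perp e_j .$$
Almost surely $a_j>0$, since the $j$th row of $G_1$ is nonzero. We will twice use that $\mathbb Ee^{\xi^2/4}=\sqrt2$ for a standard normal $\xi$.

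### Step 1. The off-diagonal part is small

Let $n_i$ be the component of $P_ie_j/\sqrt{a_j}$ orthogonal to $e_j$. Then $h_j/\sqrt{a_j}=\sum_in_i$. Since $\|P_ie_j\|^2=(P_i)_{jj}$, we have $\sum_i\|n_i\|^2\le1$.

Negating row $j$ of one matrix $G_i$ preserves the law of $(G_1,\dots,G_m)$. It negates $n_i$, and leaves $a_j$ and the other $n_{i'}$ unchanged. So $h_j/\sqrt{a_j}$ has the law of $\sum_i\varepsilon_in_i$, where the $\varepsilon_i$ are independent uniform signs, independent of the data.

Fix the $n_i$ and take $g\sim\mathcal N(0,I_p)$. From $\mathbb Ee^{\langle g,v\rangle}=e^{\|v\|^2/2}$ and $\cosh x\le e^{x^2/2}$ we get
$$\mathbb E_\varepsilon\, e^{\|\sum_i\varepsilon_in_i\|^2/4}
=\mathbb E_g\prod_i\cosh\frac{\langle g,n_i\rangle}{\sqrt2}
\le\mathbb E_g\,e^{\sum_i\langle g,n_i\rangle^2/4}\le\sqrt2 .$$
The last step is convexity of the exponential: $\sum_i\langle g,n_i\rangle^2$ is a combination of squared standard normals with weights $\|n_i\|^2$ of total at most $1$. By Markov's inequality,
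$$\mathbb P\big(\|h_j\|>2\sqrt{s\,a_j}\big)\le\sqrt2\,e^{-s}.\tag{3}$$

### Step 2. The diagonal entry is large

Fix $i$, and let $g_1,\dots,g_p\in\mathbb R^b$ be the rows of $G_i$. Take the component of $g_j$ orthogonal to $\{g_l:l\le r,\ l\ne j\}$, and write it as $\chi w$ with $\chi>0$ and $\|w\|=1$. Then $\chi$ is distributed as the length of a standard Gaussian vector in dimension $\nu=b-r+1\ge b/r$. Thus $\mathbb E\chi^2=\nu$, and comparison with the $\ell^1$ norm gives $\mathbb E\chi\ge\sqrt\nu\,\mathbb E|\xi|\ge\sqrt{\nu/2}$.

The vector $z=\Sigma^{1/2}G_iw$ lies in the range of $P_i$. Its first $r$ coordinates vanish, except for $z_j=\sqrt{\mu_j}\,\chi$. For $l>r$ we have $\mathbb Ez_l^2=\mu_l\le1$, because $w$ is independent of $g_l$. Since $0\le z_j=\langle P_ie_j,z\rangle\le\|P_ie_j\|\,\|z\|$, the Cauchy–Schwarz inequality gives
$$\mathbb E(P_i)_{jj}\ge\frac{(\mathbb Ez_j)^2}{\mathbb E\|z\|^2}\ge\frac{\mu_j\nu/2}{\mu_j\nu+p}\ge\frac N{2m}.$$

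Now $e^{-x}\le1-x/2$ on $[0,1]$. Independence of the blocks therefore gives $\mathbb Ee^{-a_j}\le e^{-N/4}$, and so
$$\mathbb P(a_j<N/8)\le e^{-N/8}.\tag{4}$$

### Step 3. At most $r$ eigenvalues are large

Let $H_i=G_i(G_i^\top G_i)^{-1}G_i^\top$ and $H=\sum_iH_i$. Since $\Sigma\succeq\kappa^{-1}I_p$,
$$P_i=\Sigma^{1/2}G_i(G_i^\top\Sigma G_i)^{-1}G_i^\top\Sigma^{1/2}\preceq\kappa\,\Sigma^{1/2}H_i\Sigma^{1/2}.$$
Summing over $i$ and restricting to the span of $e_{r+1},\dots,e_p$ gives $\lambda_{r+1}(S)\le\kappa\|H\|$.

Fix a unit vector $u$. By rotation invariance, $u^\top H_iu$ has the law of $B=(\xi_1^2+\dots+\xi_b^2)/R$, where the $\xi_l$ are independent standard normals and $R=\xi_1^2+\dots+\xi_p^2$. The variable $R$ is independent of $B$ and has mean $p$. By Jensen's inequality,
$$\mathbb Ee^{pB/4}\le\mathbb Ee^{RB/4}=2^{b/2},\qquad\text{so}\qquad\mathbb Ee^{p\,u^\top Hu/4}\le2^{mb/2}.$$

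By the usual volume count, the unit sphere has a $\tfrac12$-net of at most $5^p$ points. Some point $u$ of the net has $\|H^{1/2}u\|\ge\frac12\|H^{1/2}\|$, and hence $u^\top Hu\ge\lambda_{r+1}(S)/(4\kappa)$. Markov's inequality and a union bound give
$$\mathbb P\big(\lambda_{r+1}(S)>N/16\big)\le5^p\,2^{mb/2}\,e^{-pN/(256\kappa)}.\tag{5}$$

### Step 4. Conclusion

We may assume $s\ge1$, since otherwise $4re^{-s}>1$. We may also assume $N\ge1024\kappa s$, since $d(\widehat A,A)\le\sqrt{2r}$ always holds.

Condition (1) says exactly that $pN\ge1024\kappa\,mb$. Hence $pN/(256\kappa)\ge3ps+mb$, and the right sides of (4) and (5) are both at most $e^{-s}$. So with probability at least $1-4re^{-s}$, for every $j\le r$,
$$\|h_j\|\le2\sqrt{s\,a_j},\qquad a_j\ge N/8,\qquad\lambda_{r+1}(S)\le a_j/2.$$

Let $Q=I_p-\widehat A\widehat A^\top$. This projector commutes with $\widehat S$. On its range, $\widehat S$ has norm $\lambda_{r+1}(\widehat S)$, which is at most $a_j/2+k$ by (2). Apply $Q$ to the identity $a_je_j=\widehat Se_j+(S-\widehat S)e_j-h_j$ to get
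$$a_j\|Qe_j\|\le\tfrac12a_j\|Qe_j\|+2k+2\sqrt{s\,a_j}.$$
Therefore
$$\|Qe_j\|\le4\sqrt{\frac s{a_j}}+\frac{4k}{a_j}\le32\sqrt{\frac{\kappa s}N}+\frac{32k}N.\tag{6}$$

Next let $Q_A$ project onto the orthogonal complement of the column space of $A$. Then $\mu_jQ_Ae_j=Q_A\Sigma e_j=Q_A\Psi e_j$, so
$$\|Q_Ae_j\|\le1/L.\tag{7}$$

Finally, put $V=[e_1,\dots,e_r]$. Expanding the Frobenius norms gives
$$d(\widehat A,V)^2=2\sum_{j\le r}\|Qe_j\|^2,\qquad d(A,V)^2=2\sum_{j\le r}\|Q_Ae_j\|^2.$$
The theorem follows from (6), (7) and the triangle inequality. ∎

## 4. Proof of Corollary 2 and Theorem A

Each $x_t^0$ is a nonzero multiple of the Gaussian vector $y_t=C_\epsilon^{-1/2}[A,A_\epsilon]u_t$. Rescaling $A$ does not change its column space. We can thus apply Theorem 1 with
$$\kappa=C_\epsilon/c_\epsilon,\qquad L=c_\lambda p^\delta/C_\epsilon,\qquad s=\log(4r/\alpha)\le(1+\log r)\log(4/\alpha).$$
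Condition (1) holds when $b\le p/(2048\kappa)$ and $p$ is large. Since $mb\ge T/2$,
$$\frac1N\le\frac1m+\frac{2rp}{TL}\le\max\Big(1,\frac{2rC_\epsilon}{c_\lambda}\Big)\rho .$$
This proves the bound in Corollary 2.

Under the hypotheses of Theorem A we have $b=o(p)$, so that bound applies for large $p$. It implies the bound of Theorem A because
$$\rho\le 2q/m,\qquad\sqrt q\le q,\qquad\log(4/\alpha)\le\min\{b\log(4/\alpha),\ \log(4p/\alpha)\}.\qquad∎$$

## 5. A by-product: the number of factors

The proof of the main theorem is complete. The second theorem of [1] also has a short proof from Corollary 2.

In the model of Section 1, assume $c_\lambda pI_r\preceq A^\top A\preceq C_\lambda pI_r$ and $r<b=o(p)$. Let $v_1,\dots,v_b$ be leading orthonormal eigenvectors of the matrix $\widehat S$ computed from the first $\lfloor T/2\rfloor$ observations. For $j<b$, form the ratios
$$(v_j^\top x_t)^2/(v_{j+1}^\top x_t)^2$$
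over the remaining $n=\lceil T/2\rceil$ observations, with any convention for zero denominators. Let $M_j$ be the $\lceil n/2\rceil$th smallest of them, and let $\widehat r$ maximize $M_j$. As in [1], assume that, given $\mathcal T$, the first half is independent of the uncontaminated observations in the second half.

**Corollary 3.** *If $p\to\infty$ and $\sqrt p+kp^{1/4}=o(m)$, then $\mathbb P(\widehat r=r)\to1$.*

Theorem 2 of [1] is this statement with $\sqrt p\log p$ in place of $\sqrt p$.

*Proof.* Corollary 2, applied to the first half, gives $\eta:=d([v_1,\dots,v_r],A)=o_P(p^{-1/4})$. The projection of $v_j$ onto the column space of $A$ has length at least $1-\eta$ for $j\le r$, and at most $\eta$ for $j>r$.

Put $\tau_j=v_j^\top(AA^\top+\Sigma_\epsilon)v_j$. With probability tending to one, $\tau_j\asymp p$ for all $j\le r$. Uniformly in $j>r$,
$$c_\epsilon\le\tau_j\le C_\epsilon+C_\lambda p\eta^2=o_P(\sqrt p).$$
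Hence $p^{-1/2}\tau_j/\tau_{j+1}$ tends in probability to infinity for $j=r$, and to zero uniformly over $j\ne r$. It suffices to show that, with probability tending to one, every $M_j$ is within a factor $10^4$ of $\tau_j/\tau_{j+1}$.

Condition on $\mathcal T$ and the first half, and fix $j$. The uncontaminated ratios are independent. Each has the law of $(\tau_j/\tau_{j+1})(\xi/\xi')^2$, where $\xi,\xi'$ are possibly correlated standard normals. Since $\mathbb P(0.1\le|\xi|\le10)>0.9$, each ratio lies in the required interval with probability at least $0.8$.

As $k=o(n)$, Chebyshev's inequality shows that more than $n/2$ ratios lie in that interval, except with probability $O(1/n)$. In that case $M_j$ lies there too. A union bound over $j<b$ gives total failure probability $O(b/n)=O(1/m)\to0$. ∎

## References

[1] Z. Cen, H. Yan and H. Cho. Divide-and-conquer is tail- and anomaly-robust: factor model estimation without moment constraints. arXiv:2611.10358, 2026.

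[2] J. Fan, D. Wang, K. Wang and Z. Zhu. Distributed estimation of principal eigenspaces. *Annals of Statistics* 47 (2019), 3009–3031.

[3] M. Dereziński and E. Rebrova. Sharp analysis of sketch-and-project methods via a connection to randomized singular value decomposition. arXiv:2208.09585, 2022.

[4] *Few-round distributed principal component analysis: closing the statistical efficiency gap by consensus.* arXiv:2503.03123, 2025.

[5] T. T. Cai, Z. Ma and Y. Wu. Sparse PCA: optimal rates and adaptive estimation. *Annals of Statistics* 41 (2013), 3074–3110.

[6] B. Efron. Student's t-test under symmetry conditions. *Journal of the American Statistical Association* 64 (1969), 1278–1302.
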